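\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,latexsym,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bt}{\mathbin{\widetilde\otimes}}
\newcommand{\pt}{\mathbin{\widehat\otimes}}

\begin{document}

\title[Ext-groups of tempered representations]{Ext-groups of tempered representations via the Cartan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
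\subjclass[2010]{22E50, 22E35}

\begin{abstract}
Let $G$ be a reductive $p$-adic group, possibly disconnected. We give a short proof of the theorems of Meyer, Schneider--Zink and Opdam--Solleveld which identify Ext-groups over the Hecke algebra of $G$ with Ext-groups over its Schwartz algebra, for algebraic, bornological, Fr\'echet and LF-modules. The Cartan decomposition yields a contraction of the standard resolution. One identity, a consequence of the Iwahori factorization, shows that this contraction extends to the Schwartz completion. Neither the geometry of the building nor its filtration subgroups are used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\mathcal G$ be a linear algebraic group with reductive identity component over a non-archimedean local field $\F$ of any characteristic, and put $G = \mathcal G(\F)$. A tempered representation of $G$ is a module both for the Hecke algebra $\cH(G)$ and for the Schwartz algebra $\cS(G)$. Meyer \cite{Mey2} showed that the two algebras give the same Ext-groups: for all bornological $\cS(G)$-modules $V,W$ and all $n \geq 0$,
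\begin{equation}\label{eq:bor}
\Ext^n_{\Mod_{bor}(\cH(G))}(V,W) \cong \Ext^n_{\Mod_{bor}(\cS(G))}(V,W) .
\end{equation}
From his work Schneider and Zink \cite[Section 9]{ScZi} deduced an algebraic version. If $V$ is an admissible and $W$ an arbitrary smooth $\cS(G)$-module, then
\begin{equation}\label{eq:alg}
\Ext^n_{\cH(G)}(V,W) \cong \Ext^n_{\cS(G)}(V,W) .
\end{equation}
Opdam and Solleveld \cite{OpSo2} gave a second proof of both results. They also showed that, for $W$ in the appropriate category of topological modules, the groups \eqref{eq:alg} agree with
\begin{equation}\label{eq:top}
\Ext^n_{\Mod_{LF}(\cS(G))}(V,W) \quad \text{and} \quad \Ext^n_{\Mod_{Fr}(\cS(G,K))}(V^K,W^K) .
\end{equation}
In the second group $K$ is a suitable compact open subgroup such that $V^K$ generates $V$.

All these isomorphisms come from one fact: a projective $\cH(G)$-resolution of a tempered module remains a resolution after extension of scalars to $\cS(G)$. Both earlier proofs construct a contraction from the Bruhat--Tits building and estimate it on a concrete model of the completed complex. Meyer contracts the standard complex of a discrete homogeneous space along geodesics. He must then show that uniform smoothness of functions is preserved, which takes finer information about the building. Opdam and Solleveld use the resolutions of Schneider and Stuhler \cite{ScSt1}, a contraction of an apartment from \cite{OpSo1}, inclusions between the filtration subgroups of different facets, and weighted $L^2$-estimates over the building. Bestvina and Savin \cite{BeSa} later gave another construction of a bounded contraction of the building; for the passage to the completion they refer to \cite{OpSo2}.

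In this paper we prove the same fact, Theorem \ref{thm:main}, from the Cartan decomposition and the Iwahori factorization alone. For $GL_n$ these amount to elementary divisors and Gaussian elimination. We keep Meyer's starting point, the standard complex with a contraction that is a sum of prism operators along a system of paths \cite{Mey2,Mey3}. The two substantial steps are replaced.

First, we write $g = kac$, with $k,c$ in a fixed compact set and $a$ a dominant element of a split torus. As a path to $g$ we take $s \mapsto k a^s$, suitably rounded. Neighbouring elements get neighbouring paths, whichever decompositions are chosen, because $r^s \leq \max(1,r)$ for $r>0$ and $s \in [0,1]$. Applied to matrix entries, this inequality takes the place of the convexity of the metric on the building.

Second, the terms of the resulting contraction correspond to factorizations $a = bb'$ into dominant elements. Let $U$ be a compact open subgroup with an Iwahori factorization and put $t_b = [UbU:U]^{1/2} e_U b e_U$. For $U$-fixed vectors $\tau$ and $v$ in any two smooth representations,
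\begin{equation}\label{eq:introkey}
[UaU:U]^{1/2} \, e_U (b\tau \otimes a v) = t_b (\tau \otimes t_{b'} v) .
\end{equation}
Without $\tau$ this is the classical relation $t_a = t_b t_{b'}$, see \cite[Section 4.1]{Cas}, and the classical proof still works. The right hand side of \eqref{eq:introkey} involves a single level $U$, which settles smoothness. The Schwartz norms of $t_b$ and $t_{b'}$ grow polynomially, which settles the estimate. So we need no model of the completed complex, only its universal property. Noncompact centres and disconnected groups require no separate treatment.

Sections 1--4 contain the proofs of \eqref{eq:bor} and \eqref{eq:alg}. The Bernstein decomposition enters only in Section 5, where we derive \eqref{eq:top} and the continuous contraction of the completed Schneider--Stuhler resolution from \cite{OpSo2}.

\section{The standard complex}

Let $|\cdot|$ be the absolute value of $\F$ and $\varpi$ a uniformizer. Write $G^\circ = \mathcal G^\circ(\F)$ and let $T \subset G^\circ$ be a maximal split torus. We fix a closed embedding $\mathcal G \subset GL_N$ in which $T$ is diagonal, and we put
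\[
\|g\| = \max_{i,l} \max \big( |g_{il}|, |(g^{-1})_{il}| \big), \qquad \ell(g) = 1 + \log \|g\| .
\]
Then $1 \leq \|gg'\| \leq \|g\| \, \|g'\|$, and a subset of $G$ is relatively compact precisely when $\ell$ is bounded on it. Multiplication by elements of a compact set changes $\ell$ by a bounded amount. The set $K_0 = \{ g \in G : \|g\| = 1 \}$ is a compact open subgroup, and $\ell$ is $K_0$-biinvariant.

Choose a minimal parabolic subgroup of $G^\circ$ containing $T$. Let $\Lambda^+$ be the set of all $\lambda(\varpi)$, where $\lambda$ is a dominant cocharacter of $T$. By Gordan's lemma this commutative monoid is finitely generated. We will use two standard facts.

\begin{prop}\label{prop:structure}
\enuma{
\item There is a compact set $D \subset G$ with $G = D \Lambda^+ D$.
\item There are arbitrarily small compact open subgroups $U \subset G$ with closed subgroups $U^+,U^-$ such that $U = U^+ U^-$ and, for all $a \in \Lambda^+$,
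\[
a U^+ a^{-1} = U^+ \cap a U a^{-1} \quad \text{and} \quad a^{-1} U^- a \subset U^- .
\]
}
\end{prop}

Part (a) is a weak form of the Cartan decomposition \cite[Proposition 4.4.3]{BrTi}, because $G/G^\circ$ is finite and the dominant part of $Z_{G^\circ}(T)$ lies in the product of $\Lambda^+$ and a compact set. Part (b) is the Iwahori factorization \cite[Proposition 1.4.4]{Cas}. Here $U^+$ is the intersection of $U$ with the unipotent radical of our parabolic subgroup, and $U^-$ is its intersection with the opposite parabolic subgroup.

We enlarge $D$ so that $1 \in D = K_0 D$. By a \emph{decomposition} of $g \in G$ we mean any expression $g = kac$ with $k,c \in D$ and $a \in \Lambda^+$. It satisfies $\ell(a) = \ell(g) + O(1)$. The function $\lambda \mapsto \log \|\lambda(\varpi)\|$ is a norm on the cocharacter lattice, and $D$ meets only finitely many left or right cosets of an open subgroup. Hence, for $d = \dim T + 1$ and every open subgroup $K \subset K_0$,
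\begin{equation}\label{eq:growth}
\sum\nolimits_{g \in K \backslash G / K} \ell(g)^{-d} < \infty .
\end{equation}

Fix a Haar measure on the unimodular group $G$, and let $\cH = \cH(G)$ be the convolution algebra $C_c^\infty(G)$. For a compact subgroup $U$ we denote averaging over $U$ by $e_U$. If $U$ is open we put $\cH_U = e_U \cH e_U$ and
\[
q_U(g) = [UgU:U], \qquad t_g^U = q_U(g)^{1/2} \, e_U g e_U \in \cH_U .
\]

\begin{lem}\label{lem:key}
Let $U$ be as in Proposition \ref{prop:structure}.b and let $b,b' \in \Lambda^+$. Let $E,V$ be smooth representations of $G$, $\tau \in E^U$ and $v \in V^U$. For the diagonal action on $E \otimes V$,
\[
q_U(bb')^{1/2} \, e_U (b \tau \otimes bb' v) = t_b^U \big( \tau \otimes t_{b'}^U v \big) .
\]
\end{lem}
\emph{Proof.}
For $a \in \Lambda^+$ we have $UaU = U^+ a U$. Hence $q_U(a) = [U^+ : aU^+a^{-1}]$, and so $q_U(bb') = q_U(b) q_U(b')$.

From $b U^+ b^{-1} \subset U$ we get $e_U b = e_U b \, e_{U^+}$. The vector $b'v$ is fixed by $U^-$, so $e_{U^+} b'v = e_U b' v$. As $U^+$ fixes $\tau$,
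\[
e_U b (\tau \otimes b'v) = e_U b (\tau \otimes e_{U^+} b' v) = e_U b (\tau \otimes e_U b' v) .
\]
It remains to note that $v$ and $\tau \otimes e_U b' v$ are fixed by $U$. $\qquad \Box$
\medskip

Let $Y$ be the discrete space $G/K_0$, with base point $o = K_0$. For $n \geq 0$ let $C_n$ be the complex vector space with basis $Y^{n+1}$, modulo the tuples in which two consecutive entries coincide. Put $C_{-1} = \C$, spanned by the empty tuple. The differential
\[
\partial (y_0,\ldots,y_n) = \sum\nolimits_{i=0}^n (-1)^i (y_0,\ldots,\widehat{y_i},\ldots,y_n)
\]
makes $\C \leftarrow C_*$ an augmented complex of smooth $G$-representations.

Any map $p : Y \to Y$ induces a chain map, also denoted by $p$. For two such maps the prism operator is zero on $C_{-1}$, and in the other degrees it is
\[
h_{p,p'} (y_0,\ldots,y_n) = \sum\nolimits_{i=0}^n (-1)^i (p y_0,\ldots,p y_i,p' y_i,\ldots,p' y_n) .
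\]
It is well-defined on $C_n$ and satisfies the usual relations
\begin{equation}\label{eq:prism}
\partial h_{p,p'} + h_{p,p'} \partial = p' - p, \qquad h_{p,p} = 0 .
\end{equation}

\section{An equivariant contraction}

Let $\omega_1,\ldots,\omega_r$ generate $\Lambda^+$. For each $a \in \Lambda^+$ we fix an expression $a = \prod_m \omega_m^{n_m}$ with $n_m \geq 0$, and we define
\[
a^{[s]} = \prod\nolimits_m \omega_m^{\lfloor s n_m \rfloor} \qquad (0 \leq s \leq 1) .
\]
Then $a^{[0]} = 1$, $a^{[1]} = a$, and both $a^{[s]}$ and $(a^{[s]})^{-1} a$ lie in $\Lambda^+$. Rounding changes each exponent by less than one. So, uniformly in $a,s$ and $s'$,
\begin{align}
\log |(a^{[s]})_{ii}| & = s \log |a_{ii}| + O(1) , \label{eq:entries} \\
\log \| (a^{[s]})^{-1} a^{[s']} \| & = |s-s'| \log \|a\| + O(1) . \label{eq:speed}
\end{align}
To a decomposition $g = kac$ we attach the path
\[
g(j) = k a^{[s]}, \quad \text{where } s = \min (1, j/\ell(g)) \text{ and } j = 0,1,2,\ldots
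\]

\begin{lem}\label{lem:paths}
For every compact $Z \subset G$ there is a compact $Z' \subset G$ with the following property. If $g^{-1} \tilde g \in Z$ and $|j - j'| \leq 1$, then $g(j)^{-1} \tilde g(j') \in Z'$, for all decompositions $g = kac$ and $\tilde g = \tilde k \tilde a \tilde c$.
\end{lem}
\emph{Proof.}
All bounds in this proof depend only on $Z$. Write $g(j) = k a^{[s]}$, $\tilde g(j') = \tilde k \tilde a^{[s']}$ and $x = k^{-1} \tilde k$. Then
\[
g(j)^{-1} \tilde g(j') = w \cdot (\tilde a^{[s]})^{-1} \tilde a^{[s']}, \quad \text{where } w = (a^{[s]})^{-1} x \, \tilde a^{[s]} .
\]
Both $x$ and $x' := a^{-1} x \tilde a = c \, g^{-1} \tilde g \, \tilde c^{-1}$ have bounded norm. By \eqref{eq:entries} there is a constant $M$ such that
\[
|w_{il}| \leq M \, |x_{il}| \, |\tilde a_{ll} / a_{ii}|^s \leq M \max \big( |x_{il}|, |x'_{il}| \big) .
\]
The same inequality holds for the inverses of $w,x,x'$. Hence $\|w\|$ is bounded.

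Since $\ell(g) - \ell(\tilde g)$ is bounded, so is the difference between
\[
s \, \ell(g) = \min (\ell(g),j) \quad \text{and} \quad s' \ell(\tilde g) = \min (\ell(\tilde g),j') .
\]
Therefore $|s-s'| \, \ell(\tilde g)$ is bounded, and \eqref{eq:speed} bounds $\| (\tilde a^{[s]})^{-1} \tilde a^{[s']} \|$. $\qquad \Box$

\begin{thm}\label{thm:contraction}
The complex $\C \leftarrow C_*$ has a contraction $\gamma$ such that:
\enuma{
\item $\gamma$ is $K_0$-equivariant.
\item For each $\sigma \in Y^{n+1}$, $n \geq 0$, there are a finite set $\Sigma \subset Y^{n+2}$ and a constant $M$ with the following property. For every decomposition $g = kac$ of any $g \in G$, the chain $\gamma(g\sigma)$ is a linear combination of elements
\[
k a^{[s]} \tau \qquad (s \in [0,1], \; \tau \in \Sigma),
\]
with coefficients whose absolute values add up to at most $M \ell(g)$.
}
\end{thm}
\emph{Proof.}
For each coset $y \in Y$ choose $g_y \in y$ and a decomposition of $g_y$. Define $p_j : Y \to Y$ by
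\[
p_j (y) = \begin{cases} o & \text{if } j = 0, \\ g_y(j) \, o & \text{if } 0 < j < \ell(g_y), \\ y & \text{if } j \geq \ell(g_y). \end{cases}
\]
In all three cases $p_j(y) \in g_y(j) (D \cup D^{-1}) \, o$. Put $h(1) = o$ in degree $-1$, and $h = \sum_{j \geq 0} h_{p_j,p_{j+1}}$ in the other degrees. On a given tuple only finitely many summands are nonzero. The chain map $p_0$ vanishes in positive degrees and equals $h \partial$ on $C_0$. So \eqref{eq:prism} gives $\partial h + h \partial = \id$.

We claim that $h$ satisfies (b). Let $\sigma = (y_0,\ldots,y_n)$ and apply Lemma \ref{lem:paths} to the union $Z \subset G$ of the cosets $y_i$. As $g^{-1} g_{gy_i} \in Z$, the points $p_j(gy_i)$ and $p_{j+1}(gy_i)$ lie in $g(j) Y'$, where $Y'$ is the finite set $Z' (D \cup D^{-1}) \, o$. Thus $h_{p_j,p_{j+1}}(g\sigma)$ is a sum of $n+1$ terms $\pm g(j) \tau$ with $\tau \in \Sigma := (Y')^{n+2}$. It vanishes once $j \geq \max_i \ell(g_{gy_i}) = \ell(g) + O(1)$. This proves the claim.

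Now we average with the Haar probability measure of $K_0$:
\[
\gamma(\xi) = \int_{K_0} u^{-1} h(u\xi) \, du \qquad (\xi \in C_n, \; n \geq -1) .
\]
The integrand is locally constant, and $\gamma$ is a $K_0$-equivariant contraction. For $u \in K_0$ the expression $ug = (uk)ac$ is a decomposition and $\ell(ug) = \ell(g)$. By the claim every $u^{-1} h(ug\sigma)$ has the form described in (b). Hence so does their average $\gamma(g\sigma)$. $\qquad \Box$

\section{Bornological $\cS(G)$-modules}

We follow the conventions of \cite[Sections 2 and 3]{Mey2}, see also \cite{Mey1}. All bornological vector spaces are complete and convex. Thus every bounded set lies in a bounded set which is the unit ball of a Banach subspace. The basic examples are Fr\'echet spaces with their precompact subsets, and vector spaces with the fine bornology, which consists of the bounded subsets of finite dimensional subspaces. We write $\bt$ for the completed bornological tensor product.

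For a compact open subgroup $K$, the nuclear Fr\'echet algebra $\cS_K = \cS(G,K)$ consists of the $K$-biinvariant functions $f$ for which all norms $\| \ell^m f \|_2$, $m \in \N$, are finite. The Schwartz algebra is $\cS = \cS(G) = \bigcup_K \cS_K$. This agrees with Harish-Chandra's definition, by \cite{Vig} or \cite[Lemma 1]{Mey2}. The bounded subsets of $\cS$ are those of the various $\cS_K$. For $K \subset K_0$ every $f \in \cS_K$ has an expansion $f = \sum_{g \in K \backslash G / K} f_g t_g^K$, and
\begin{equation}\label{eq:norm}
\| \ell^m f \|_2^2 = \vol(K)^{-1} \sum\nolimits_{g \in K \backslash G / K} \ell(g)^{2m} |f_g|^2 .
\end{equation}
We call $\rho : G \to \R_{\geq 0}$ rapidly decreasing if $\ell^m \rho$ is bounded for all $m$.

An object of $\Mod_{bor}(\cH)$ is a bornological space on which $G$ acts by bounded operators, such that every bounded set is fixed pointwise by an open subgroup. Then a compact subset of $G$ maps a bounded set to a finite union of its translates, which is again bounded. An object of $\Mod_{bor}(\cS)$ has in addition a bounded action of $\cS$ extending that of $\cH$. Morphisms are bounded module maps. In both categories, exact sequences and resolutions are required to have a bounded linear contraction.

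For $P \in \Mod_{bor}(\cH)$ let
\[
P^t = \cS \bt_{\cH} P .
\]
By definition, bounded linear maps from $P^t$ to a bornological space are the same as bounded $\cH$-balanced bilinear maps on $\cS \times P$. There is a natural morphism $\iota : P \to P^t$, given by $\iota(\xi) = e_K \otimes \xi$ for $\xi \in P^K$. Composition with $\iota$ gives
\begin{equation}\label{eq:adjoint}
\Hom_{\Mod_{bor}(\cS)}(P^t,W) = \Hom_{\Mod_{bor}(\cH)}(P,W)
\end{equation}
for $W \in \Mod_{bor}(\cS)$. Hence $P \mapsto P^t$ preserves projectivity and direct sums, and $(\cH e)^t = \cS e$ for every idempotent $e \in \cH$.

\begin{lem}\label{lem:extend}
Let $P \in \Mod_{bor}(\cH)$ and let $E$ be a bornological space.
\enuma{
\item A bounded linear map $P^t \to E$ is determined by its composition with $\iota$.
\item Let $\phi : P \to E$ be linear. Suppose that for every bounded $B \subset P$, all sufficiently small open subgroups $K \subset K_0$ and all rapidly decreasing $\rho$, the set
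\[
\{ \rho(g) \, \phi (t_g^K \xi) : g \in G, \; \xi \in B \}
\]
is bounded. Then $\phi = \phi^t \iota$ for a bounded linear map $\phi^t : P^t \to E$.
}
\end{lem}
\emph{Proof.}
(a) We first show that a bounded linear map $\psi : \cS_K \to E$ which vanishes on $\cH_K$ is zero, for $K \subset K_0$. Given $f \in \cS_K$, the functions $m f 1_{\{\ell > m\}}$ with $m \in \N$ form a bounded set. So their images $m \psi(f)$ are bounded, which forces $\psi(f) = 0$. Since $f \otimes \xi = \iota(f\xi)$ for $f \in \cH$, part (a) follows.

(b) Let $B$ and $K$ be as in the hypothesis and let $\Phi \subset \cS_K$ be bounded. By \eqref{eq:norm} the function $\rho(g) = \ell(g)^d \sup_{f \in \Phi} |f_g|$ is rapidly decreasing. Consider
\[
\beta(f,\xi) = \sum\nolimits_{g \in K \backslash G / K} f_g \, \phi(t_g^K \xi) \qquad (f \in \Phi, \; \xi \in B) .
\]
By hypothesis there is one Banach subspace of $E$, with bounded unit ball, in which the term indexed by $g$ always has norm at most $\ell(g)^{-d}$. By \eqref{eq:growth} the series converges and $\beta(\Phi,B)$ is bounded.

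Thus $\beta(\cdot,\xi)$ is a bounded linear extension of $f \mapsto \phi(f\xi)$ from $\cH_K$ to $\cS_K$. We saw in (a) that such an extension is unique. It follows that $\beta$ is independent of $K$, linear in $\xi$ and $\cH$-balanced. So it defines $\phi^t$, and $\phi^t \iota(\xi) = \beta(e_K,\xi) = \phi(\xi)$ for small $K$. $\qquad \Box$

\section{Boundedness of the contraction}

\begin{thm}\label{thm:main}
Let $V \in \Mod_{bor}(\cS)$ and let $V \leftarrow P_*$ be a projective resolution in $\Mod_{bor}(\cH)$. Then $V \leftarrow P_*^t$, with the augmentation given by \eqref{eq:adjoint}, is a projective resolution in $\Mod_{bor}(\cS)$.
\end{thm}
\emph{Proof.}
The modules $P_n^t$ are projective, so we have to find a bounded contraction. Any two projective resolutions of $V$ are homotopy equivalent over $V$, and $P \mapsto P^t$ preserves such equivalences. Hence it suffices to treat one resolution.

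We take $P_n = C_n \otimes V$ with the diagonal action. As a bornological space it is a direct sum of copies of $V$. The map $\gamma \otimes \id$, again written $\gamma$, is a bounded $K_0$-equivariant contraction of $V \leftarrow P_*$. Moreover $\Hom_G(P_n,W) = \prod_\sigma \Hom_{G_\sigma}(V,W)$, where $\sigma$ runs over the $G$-orbits of nonzero tuples in $C_n$. This is exact in $W$, because a bounded linear section can be averaged over the compact stabilizer $G_\sigma$. So $P_n$ is projective.

Let $n \geq 0$. We check that $\iota\gamma : P_n \to P_{n+1}^t$ satisfies the hypothesis of Lemma \ref{lem:extend}.b. A bounded subset of $P_n$ lies in a finite sum of sets $\sigma \otimes B$, with $\sigma \in Y^{n+1}$ and $B \subset V$ bounded, so we consider one such set. Let $K \subset K_0$ be an open subgroup fixing $\sigma$ and all elements of $B$, and let $\Sigma$ be as in Theorem \ref{thm:contraction}. Choose $U \subset K_0$ as in Proposition \ref{prop:structure}.b, so small that
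\begin{itemize}
\item $U$ fixes all elements of $\Sigma$ and of the bounded set $DB$;
\item $kUk^{-1} \subset K$, and hence $e_K k = e_K k e_U$, for all $k \in D$.
\end{itemize}
Let $g = kac$ be a decomposition and $v \in B$. The constants $M_i$ below do not depend on $g$ or $v$. The compact sets $KD$ and $DK$ are covered by finitely many cosets $xU$ and $Ux'$, respectively. So $KgK$ is covered by a fixed number of sets $x UaU x'$, and comparing volumes gives $q_K(g) \leq M_1 q_U(a)$. By the equivariance of $\gamma$,
\[
\gamma \big( t_g^K (\sigma \otimes v) \big) = q_K(g)^{1/2} \, e_K \big( \gamma(g\sigma) \otimes g v \big) .
\]
By Theorem \ref{thm:contraction}.b this is $M_2 \ell(g)$ times an absolutely convex combination of elements
\begin{equation}\label{eq:terms}
q_U(a)^{1/2} \, e_K k \, e_U (b \tau \otimes a c v) = e_K k \, t_b^U \big( \tau \otimes t_{b'}^U c v \big) .
\end{equation}
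Here $\tau \in \Sigma$, $b = a^{[s]}$ and $b' = b^{-1} a$, and the equality is Lemma \ref{lem:key}. By \eqref{eq:speed} both $\ell(b)$ and $\ell(b')$ are at most $\ell(g) + M_3$.

If $\rho$ is rapidly decreasing, then so is $\rho' = (\ell \rho)^{1/2}$. By \eqref{eq:norm} the set
\[
\Phi = \{ \rho'(g) \, t_x^U : g,x \in G, \; \ell(x) \leq \ell(g) + M_3 \}
\]
is bounded in $\cS_U$. We distribute the factor $\rho(g) \ell(g) = \rho'(g)^2$ over $t_b^U$ and $t_{b'}^U$ in \eqref{eq:terms}. This shows that $M_2^{-1} \rho(g) \, \iota\gamma (t_g^K (\sigma \otimes v))$ lies in the absolutely convex hull of
\[
\{ e_K k f \otimes (\tau \otimes f' v') : k \in D, \; f,f' \in \Phi, \; \tau \in \Sigma, \; v' \in DB \} .
\]
This subset of $P_{n+1}^t$ is bounded, because the action of $\cS$ on $V$ is bounded.

Now Lemma \ref{lem:extend}.b provides bounded maps $\gamma^t : P_n^t \to P_{n+1}^t$ with $\gamma^t \iota = \iota \gamma$. On $V$ we put $\gamma^t = \iota\gamma$, a section of the augmentation. On $P_n^t$ the relation $\partial^t \gamma^t + \gamma^t \partial^t = \id$ holds after composition with $\iota$, so it holds by Lemma \ref{lem:extend}.a. $\qquad \Box$
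\medskip

Let $\Mod(\cS)$ be the category of algebraic $\cS$-modules $V$ that are smooth, meaning $V = \bigcup_U e_U V$. If $V$ is admissible, then the action of $\cS_U$ on the finite dimensional space $V^U$ is continuous \cite[Proposition 1]{ScSt2}. (This passes from $G^\circ$ to $G$ because $\cS(G) = \bigoplus_{g \in G/G^\circ} g \, \cS(G^\circ)$.) So $V$ with the fine bornology belongs to $\Mod_{bor}(\cS)$.

\begin{thm}\label{thm:ext}
\enuma{
\item For $V,W \in \Mod_{bor}(\cS)$ there are natural isomorphisms
\[
\Ext^n_{\Mod_{bor}(\cH)}(V,W) \cong \Ext^n_{\Mod_{bor}(\cS)}(V,W) .
\]
\item For $V,W \in \Mod(\cS)$ with $V$ admissible there are natural isomorphisms
\[
\Ext^n_{\cH}(V,W) \cong \Ext^n_{\cS}(V,W) .
\]
}
\end{thm}
\emph{Proof.}
(a) Combine Theorem \ref{thm:main} with \eqref{eq:adjoint}.

(b) Choose a resolution $V \leftarrow P_*$ by direct sums of modules $\cH e_U$. With the fine bornologies it is a projective resolution in $\Mod_{bor}(\cH)$. So $V \leftarrow P_*^t$ is exact by Theorem \ref{thm:main}. Each $P_n^t$ is the corresponding direct sum of modules $\cS e_U$. Therefore it is projective in $\Mod(\cS)$, and $\iota$ identifies $\Hom_{\cS}(P_*^t,W)$ with $\Hom_{\cH}(P_*,W)$. $\qquad \Box$

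\section{Fr\'echet modules and LF-modules}

The remaining comparisons follow from Theorem \ref{thm:main} by choosing suitable resolutions. We use the categories of \cite{OpSo2}. For a Fr\'echet algebra $A$, the category of Fr\'echet $A$-modules is $\Mod_{Fr}(A)$. An object of $\Mod_{LF}(\cS)$ is a smooth $\cS$-module $W$ such that each $W^U$ is a Fr\'echet $\cS_U$-module and $W$ is their topological inductive limit. Morphisms are continuous, and exact sequences must have a continuous linear contraction. We write $\pt$ for the completed projective tensor product. Recall that a linear map from a Fr\'echet space to a locally convex space is continuous as soon as it is bounded on compact sets.

Let $\Mod(G,K)$ be the category of smooth representations generated by their $K$-fixed vectors. We call a compact open subgroup $K$ a \emph{type} if $\Mod(G,K)$ is a direct factor of the category of all smooth representations. The projection onto this factor is denoted by $z_K$. For connected $\mathcal G$, Bernstein \cite[Section 3]{BeDe} proved:
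\begin{itemize}
\item the types form a neighbourhood basis of $1$;
\item subrepresentations of finitely generated smooth representations are finitely generated.
\end{itemize}
The second statement passes from $G^\circ$ to $G$ because the index is finite. So does the first. Indeed, if $K$ is a type for $G^\circ$, then the idempotent $1 - \prod_{g \in G/G^\circ} (1 - z_{gKg^{-1}})$ commutes with $G$ and projects any smooth $G$-representation $V$ onto $\cH V^K$.

Let $K$ be a type and $U$ a compact open subgroup. On $U$-fixed vectors $z_K$ acts through the central element $z_K e_U$ of $\cH_U$, which by density is central in $\cS_U$. Hence $z_K$ is $\cS$-linear on smooth $\cS$-modules, and these satisfy $\cS V^K = \cH V^K$. Since $z_K \cH = \cH e_K \cH$, there is a finite sum
\begin{equation}\label{eq:dual}
z_K e_U = \sum\nolimits_i f_i f'_i \quad \text{with} \quad f_i \in e_U \cH e_K, \; f'_i \in e_K \cH e_U .
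\end{equation}

\begin{prop}\label{prop:level}
Let $K$ be a type.
\enuma{
\item Let $V,W \in \Mod_{bor}(\cS)$ with $V \in \Mod(G,K)$. The functor $\cS_K \bt_{\cH_K} -$ sends projective resolutions of $V^K$ in $\Mod_{bor}(\cH_K)$ to projective resolutions of $V^K$ in $\Mod_{bor}(\cS_K)$. The groups in Theorem \ref{thm:ext}.a are naturally isomorphic to $\Ext^n(V^K,W^K)$ in either of these two categories.
\item Let $V,W \in \Mod(\cS)$ with $V$ admissible and $V \in \Mod(G,K)$. The groups in Theorem \ref{thm:ext}.b are naturally isomorphic to $\Ext^n_{\cH_K}(V^K,W^K)$ and $\Ext^n_{\cS_K}(V^K,W^K)$. If $W^K$ is a Fr\'echet module, they are also naturally isomorphic to $\Ext^n_{\Mod_{Fr}(\cS_K)}(V^K,W^K)$.
\item Let $V \in \Mod(\cS)$ be admissible and $W \in \Mod_{LF}(\cS)$. The groups in Theorem \ref{thm:ext}.b are naturally isomorphic to $\Ext^n_{\Mod_{LF}(\cS)}(V,W)$.
}
\end{prop}
\emph{Proof.}
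Fix a neighbourhood basis $K_1 \supset K_2 \supset \cdots$ of $1$ consisting of types.

(a) By \eqref{eq:dual} the action map $\cH e_K \otimes V^K \to V$ has the bounded section $v \mapsto \sum_i f_i \otimes f'_i v$ over $V^U$. As $V$ is the bornological direct sum of $e_{K_1} V$ and the spaces $(e_{K_{i+1}} - e_{K_i}) V$, there is a bounded section over all of $V$. The kernel lies again in $\Mod(G,K)$. Iterating, we get a projective resolution of the form $P_n = \cH e_K \otimes E_n$, with bornological spaces $E_n$. By Theorem \ref{thm:main} the modules $P_n^t = \cS e_K \bt E_n$ also resolve $V$.

Applying $e_K$ yields projective resolutions $\cH_K \otimes E_*$ and $\cS_K \bt E_*$ of $V^K$. This proves the first assertion for one resolution, and hence for all. Each of the four Ext-groups is the cohomology of the same complex $\Hom(E_*,W^K)$.

(b) Now $V$ is finitely generated, so it has a resolution as in (a) with all $E_n$ finite dimensional. Then $\cH_K \otimes E_*$ and $\cS_K \otimes E_*$ are resolutions of $V^K$ by free modules of finite rank. The second has a bounded, hence continuous, contraction. Again all the groups are computed by $\Hom(E_*,W^K)$.

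(c) Put $\epsilon_1 = z_{K_1}$ and $\epsilon_i = z_{K_i} - z_{K_{i-1}}$ for $i>1$, so that $V = \bigoplus_i \epsilon_i V$. Resolve $\epsilon_i V$ as in (b) with $K = K_i$, apply $\epsilon_i$, and sum over $i$. For the resulting projective resolution $P_*$ of $V$,
\[
P_n^t = \bigoplus\nolimits_i (\epsilon_i \cS e_{K_i})^{m_{i,n}} \quad \text{with } m_{i,n} < \infty .
\]
For $i>1$ the $i$-th summand has no nonzero $K_{i-1}$-fixed vectors. Hence every $(P_n^t)^U$ is a Fr\'echet space and $P_n^t \in \Mod_{LF}(\cS)$. The contraction from Theorem \ref{thm:main} is bounded on these Fr\'echet spaces, so it is continuous. Any $\cS$-linear map from $P_n^t$ to an object of $\Mod_{LF}(\cS)$ is continuous, because on $(P_n^t)^U$ it is a finite sum of maps $f \mapsto fw$. Thus $P_*^t$ is a projective resolution in $\Mod_{LF}(\cS)$ as well as in $\Mod(\cS)$, with the same complex of morphisms to $W$. $\qquad \Box$
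\medskip

The resolutions in (a) and (b) lie in $\Mod(G,K)$. So for $V,W \in \Mod(G,K)$ the above Ext-groups over $\cS$ may also be computed in the full subcategories of modules generated by their $K$-fixed vectors. We finish with the bimodule form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:bimodule}
Let $K$ be a type and let $\cH_K \leftarrow R_*$ be a resolution by finitely generated projective $\cH_K$-bimodules. Put
\[
\widehat R_* = (\cS_K \pt \cS_K^{op}) \otimes_{\cH_K \otimes \cH_K^{op}} R_* .
\]
\enuma{
\item $\cS_K \leftarrow \widehat R_*$ is a projective resolution in $\Mod_{Fr}(\cS_K \pt \cS_K^{op})$, and it has a continuous right $\cS_K$-linear contraction.
\item For every $X \in \Mod_{Fr}(\cS_K)$, the complex $X \leftarrow \widehat R_* \pt_{\cS_K} X$ is a projective resolution in $\Mod_{Fr}(\cS_K)$.
}
\end{thm}
\emph{Proof.}
(a) The complex $\cH_K \leftarrow R_*$ splits as a complex of right modules. So $R_* \otimes_{\cH_K} \cS_K$ is a projective resolution of $\cS_K = (\cS e_K)^K$ in $\Mod_{bor}(\cH_K)$. We apply Proposition \ref{prop:level}.a to $V = \cS e_K$ and use that $\bt$ and $\pt$ agree for nuclear Fr\'echet spaces \cite[Section 2]{Mey2}. This gives a continuous linear contraction of $\cS_K \leftarrow \widehat R_*$.

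Each $\widehat R_n$ is a direct summand of a finite sum of copies of $\cS_K \pt \cS_K^{op}$. So it is projective both as a Fr\'echet bimodule and as a right Fr\'echet module. The right module $\cS_K$ is projective too. An exact complex of projectives which is bounded below splits, so the contraction can be chosen right $\cS_K$-linear.

(b) Tensor this contraction with $X$. The terms $\widehat R_n \pt_{\cS_K} X$ are direct summands of finite sums of copies of the projective module $\cS_K \pt X$. $\qquad \Box$
\medskip

\emph{Remark.} Theorem \ref{thm:bimodule} contains \cite[Theorem 4.2]{OpSo2}. In the notation of that paper, take the type $K = U_{x_0}^{(e)}$ and the Schneider--Stuhler complex $R_* = C_*(\mathcal B(G); \cH e_K)^K$. It resolves $\cH_K$ by \cite[Theorem II.3.1]{ScSt1} or \cite[Theorem 2.4]{MeSo}. (The Euclidean factor of the enlarged building only tensors the complex with a resolution of $\C$.) Each $R_n$ is a finite direct sum of spaces of coinvariants, for a finite group $G_\sigma/U$ acting on $e_K \cH e_U \otimes e_U \cH e_K$, where $U = U_\sigma^{(e)}$.

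By \eqref{eq:dual} every $x \in e_K \cS e_U$ equals $\sum_i (x f_i) f'_i$, and every $x \in e_U \cS e_K$ equals $\sum_i f_i (f'_i x)$. Hence $e_K \cH e_U$ and $e_U \cH e_K$ are finitely generated projective $\cH_K$-modules, and extension of scalars to $\cS_K$ turns them into $e_K \cS e_U$ and $e_U \cS e_K$. So the theorem applies, and $\widehat R_*$ is the completed complex $C_*^t(\mathcal B(G); \cS e_K)^K$. If $V$ is an LF-module generated by $V^K$, then (b) with $X = V^K$ gives the resolution $C_*^t(\mathcal B(G);V)^K$ of $V^K$. Applying $\cS e_K \otimes_{\cS_K} -$ gives the corresponding resolution of $V$.

\end{document}
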